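\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

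\title{Linear inequalities in primes with $m+1$ variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Walker's asymptotic formula for the prime solutions of $m$ linear inequalities needs $m+2$ variables and a non-degeneracy condition. We prove the formula with $m+1$ or more variables for almost every member of any analytic family of systems, unless all the members imply one fixed inequality in at most two variables. When the binary inequalities implied by a system involve disjoint pairs of variables, our formula is also uniform in the constant terms. In particular, for almost every $\alpha>0$, every sufficiently large integer has the form $p_1+\lfloor\alpha p_2\rfloor$ with $p_1,p_2$ prime. The error terms save an arbitrary power of the logarithm.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Higher order Fourier analysis can count the prime solutions of a linear system as long as no two of the unknowns are forced to move together. For equations this is the theorem of Green, Tao and Ziegler \cite{GT,GTZ}, and for inequalities it is a theorem of Walker \cite{Wa19}. This paper treats systems of inequalities which that theorem leaves out.

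Throughout, $L$ is a real $m$-by-$d$ matrix of rank $m$, with $d\ge m+1$. Let $\Lambda'(n)=\log n$ if $n$ is prime, and $\Lambda'(n)=0$ otherwise. For $w\ge2$ put
\[ W=\prod_{p\le w}p,\qquad \Lambda_w(n)=\frac{W}{\varphi(W)}1_{n\ge1,\ (n,W)=1}. \]

\begin{Definition}[Solution count]
For $\bv\in\R^m$ and $f_1,\dots,f_d:\Z\to\R$, let
\[ T^{L,\bv}_{F,G,N}(f_1,\dots,f_d)=\frac1{N^{d-m}}\sum_{\bn\in\Z^d}\Big(\prod_{j=1}^df_j(n_j)\Big)F(\bn/N)G(L\bn+\bv), \]
written $T^{L,\bv}_{F,G,N}(f)$ if every $f_j$ equals $f$. The pair $(F,G)$ is \emph{$K$-admissible} if $F$ and $G$ are $K$-Lipschitz, take values in $[0,1]$, and are supported on $[-1,1]^d$ and $[-K,K]^m$ respectively.
\end{Definition}

\begin{Definition}[Short relations and ties]
A \emph{short relation} of $L$ is a non-zero vector in its row space with at most two non-zero coordinates. Distinct indices $i,j$ are \emph{tied, with ratio $\alpha\neq0$}, if $\be_i-\alpha\be_j$ is a short relation.
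\end{Definition}

\begin{Theorem}[Theorem 1.16, \cite{Wa19}, Walker]\label{walker}
Suppose that $d\ge m+2$, and that $L$ has algebraic coefficients and no short relation. Fix $C$ and $K$, and let $w=\log\log\log N$. Then $T^{L,\bv}_{F,G,N}(\Lambda')=T^{L,\bv}_{F,G,N}(\Lambda_w)+o(1)$, uniformly for $K$-admissible $(F,G)$ and $\|\bv\|_\infty\le CN$.
\end{Theorem}

Matrices with a short relation make up Walker's dual degeneracy variety, and he showed in \cite{Wa17} that Gowers norms do not control the corresponding systems. When $d=m+1$ every matrix is of this kind. The simplest case, $|p_1-\alpha p_2+v|\le\varepsilon$, contains the twin prime and Goldbach problems when $\alpha=\pm1$, and it is open for each individual irrational $\alpha$.

Earlier work on such systems is largely metric. Harman \cite[Chapter 6]{Ha} proved a Khintchine theorem, with a quantitative form, for $|\alpha p_2-p_1|$; see Jones \cite{Jo} for higher dimensions, and Li and Pan \cite{LP} for primes $\lfloor\alpha p+\beta\rfloor$. Harman and Jones \cite{HJ} found infinitely many solutions in three primes at almost every point of a power curve, a problem recently revisited by Jiang \cite{Ji}. Several of these results let the width of the inequality shrink like a power of $N$, which ours do not. In all of them the constant term is fixed before the coefficients are chosen. When the constant term varies, Br\"udern, Cook and Perelli \cite{BCP} show that $p_1+\alpha p_2$ comes close to most real numbers. We know of no earlier result in which it comes close to all large ones.

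We begin with two special cases of our results.

\begin{Theorem}[Two variables]\label{two}
For almost every $\alpha>0$ and every $A$, uniformly for real $X\ge2$ and $0<\varepsilon\le1$,
\[ \sum_{|p_1+\alpha p_2-X|\le\varepsilon}\log p_1\log p_2=\frac{2\varepsilon X}{\alpha}+O_{\alpha,A}\Big(\frac X{\log^AX}\Big). \]
Moreover, every sufficiently large integer is of the form $p_1+\lfloor\alpha p_2\rfloor$.
\end{Theorem}

\begin{Theorem}[$m+1$ variables]\label{curve}
Let $U\subset\R^l$ be open and connected. Let $\alpha_1,\dots,\alpha_m:U\to(0,\infty)$ be real-analytic, with $1,\alpha_1,\dots,\alpha_m$ linearly independent over $\R$. Then for almost every $t\in U$, all $\boldsymbol\beta\in\R^m$ and every $A$,
\[ \sum_{n\le N}\Lambda'(n)\prod_{j=1}^m\Lambda'(\lfloor\alpha_j(t)n+\beta_j\rfloor)=N+O_{t,\boldsymbol\beta,A}\Big(\frac N{\log^AN}\Big). \]
\end{Theorem}

For example, for almost every $t>0$ there are infinitely many primes $p$ such that $\lfloor tp\rfloor,\lfloor t^2p\rfloor,\dots,\lfloor t^mp\rfloor$ are all prime.

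The general results compare the primes with the local model. Write $\nu=\lceil\log_2N\rceil$. For natural numbers $A$ and $B$ we consider the assertion
\begin{equation}\label{goal}
\big|T^{L,\bv}_{F,G,N}(\Lambda')-T^{L,\bv}_{F,G,N}(\Lambda_{\nu^B})\big|\le\nu^{-A}\quad\text{for every $\nu^A$-admissible pair }(F,G).
\end{equation}

\begin{Theorem}[Main theorem, uniform version]\label{main}
There is a null set $\mathcal E\subset\R$ with the following property. Suppose that no $\be_j$ lies in the row space of $L$, that each index is tied to at most one other, and that no tie has its ratio in $\mathcal E$. If $B$ is large enough in terms of $A$ and $d$, and $N$ is large enough in terms of $A$, $B$ and $L$, then \eqref{goal} holds for all $\bv\in\R^m$.

If there are no ties, then in addition
\[ T^{L,\bv}_{F,G,N}(\Lambda')=T^{L,\bv}_{F,G,N}(\Lambda_w)+O_L(w^{-c}),\qquad c=c(d)>0, \]
for all $\bv$, all $K$-admissible pairs, and all $w\le\log N$ that are large enough in terms of $K$ and $L$.
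\end{Theorem}

\begin{Theorem}[Main theorem, version for families]\label{family}
Let $U\subset\R^l$ be open and connected, and let $(L_t)_{t\in U}$ be a real-analytic family of $m$-by-$d$ matrices of rank $m$, with $d\ge m+1$. Suppose that no vector is a short relation of every $L_t$. Then the following holds for almost every $t$. If $B$ is large enough in terms of $A$, $d$ and $l$, and $N$ is large enough in terms of $A$, $B$ and $L_t$, then \eqref{goal} holds for $L=L_t$ and all $\|\bv\|_\infty\le\nu^A$.
\end{Theorem}

\begin{Remark}
The last part of Theorem \ref{main} contains Theorem \ref{walker}, with arbitrary real coefficients. The main point of both theorems is that short relations are allowed. Theorem \ref{family} excludes only two kinds of family. In one, some $\be_j$ lies in every row space; this confines a variable to a bounded range, and \eqref{goal} is then false in general. In the other, every member contains one and the same binary problem.
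\end{Remark}

\begin{Remark}
One expects \eqref{goal} whenever no $\be_j$ lies in the row space, but that statement includes the twin prime conjecture, and we fall short of it in two ways. We exhibit no particular ratio outside $\mathcal E$. Also, when three or more indices are tied together, we do not obtain uniformity over all $\bv$.
\end{Remark}

\section{The structure of the argument}

Consider the sum in Theorem \ref{curve}. For fixed $t$ the forms $\alpha_j(t)x$ are parallel, but as functions of $(t,x)$ their gradients are in general pairwise independent. The mean square over $t$ is therefore a non-degenerate system, although a nonlinear one. Linearising it gives control by Gowers norms on intervals of length about $N^{1/2}$. However, the Borel--Cantelli lemma requires a quantitative bound for the primes, and the one we use, due to Ter\"av\"ainen \cite{Te}, needs length $N^{5/8+\varepsilon}$.

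Theorem \ref{nonlinear} closes this gap: nonlinear systems are controlled, with polynomial bounds, by Gowers norms at scale $N^{1-\theta}$ for any $\theta>0$. Given control at one scale, we replace all but one of the functions by dual functions. Along a suitable direction these become polynomial correlation sequences, which can be eliminated at a larger scale. The ingredients are Bergelson's PET induction \cite{Be}, the anti-uniformity of correlation sequences \cite{FHK}, the removal of dual functions in the manner of Frantzikinakis \cite{Fr}, and the device that Manners \cite{Ma} calls stashing.

Uniformity in $\bv$ needs a second idea, because the worst constant term $\beta(\alpha)$ may depend arbitrarily on the ratio $\alpha$. In Section \ref{worst} we show that if many ratios are bad, then many of the lines $y=\alpha x+\beta(\alpha)$ are almost concurrent. They then form a smooth family, to which Theorem \ref{nonlinear} applies. This is an analytic relative of Elekes' theorem on rich lines in grids \cite{El,PRRW}, and it passes through a sublevel set problem of the kind studied by Christ \cite{Ch}.

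Part 1 records the input concerning primes, and Part 2 proves the two analytic results. In Part 3 we pass from $\Z$ to $\R$, following \cite{Wa17,Wa19}, and prove the main theorems. Part 4 deduces Theorems \ref{two} and \ref{curve}.

\part{Preliminaries}

\section{Notation and conventions}

Implied constants may depend on dimensions and on the orders of Gowers norms. The symbol $\omega$ ranges over a cube $\{0,1\}^s$. For real-valued $f$ write $\Delta_hf(x)=f(x)f(x+h)$ and $\Delta_{\bh}=\Delta_{h_1}\cdots\Delta_{h_s}$. For bounded, compactly supported $f:\R\to\R$ put $\|f\|_{U^s}^{2^s}=\iint\Delta_\bh f(x)\,dx\,d\bh$. Then
\begin{equation}\label{rec}
\|f\|_{U^{s+1}}^{2^{s+1}}=\int_\R\|\Delta_hf\|_{U^s}^{2^s}\,dh=\int_{\R^s}\Big(\int\Delta_\bh f\Big)^2d\bh .
\end{equation}
By Cauchy--Schwarz, $\|f\|_{U^s}\ll\|f\|_{U^{s+1}}$ if $f$ is supported on an interval of bounded length. The norm $U^s(\Z)$ is defined with sums in place of integrals, and $\|f\|_{U^s(J)}=\|f1_J\|_{U^s(\Z)}/\|1_J\|_{U^s(\Z)}$.

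For $0<H\le1$ define the local norm and the local dual function by
\begin{align*}
\|f\|_{s,H}^{2^s}&=H^{-s-1}\int\|f1_{[a,a+H]}\|_{U^s}^{2^s}\,da,\\
\cD_{s,H}f(x)&=H^{-s}\int\Big(1-\frac{\|\bh\|_1}{H}\Big)_+\prod_{\omega\ne0}f(x+\omega\cdot\bh)\,d\bh .
\end{align*}
The points $x+\omega\cdot\bh$ all lie in $[a,a+H]$ for a set of $a$ of measure $(H-\|\bh\|_1)_+$. Hence
\begin{equation}\label{dual}
\|f\|_{s,H}^{2^s}=\int f\,\cD_{s,H}f .
\end{equation}
The weight in $\cD_{s,H}$ has total mass $2^s/(s+1)!\le1$.

Given $M\ge2$, we write $X\lesssim Y$ for $X\le M^{O(1)}Y$. A function $f:\R\to[-1,1]$ is \emph{$(M,N)$-tame} if it is $MN$-Lipschitz and supported on $[-M,M]$. For such $f$, H\"older's inequality gives $\|f\|_{s,H}\lesssim\|f\|_{s+1,H}$, so the order $s$ in our results may always be increased.

\section{Gowers norms of the primes}

Let $\widetilde\Lambda_w=\Lambda_w$, unless there is a primitive real character $\widetilde\chi$ of modulus at most $w$ whose $L$-function has a real zero $\widetilde\beta\ge1-c_0/\log w$, where $c_0$ is a small absolute constant. In that case let $\widetilde\Lambda_w(n)=\Lambda_w(n)(1-\widetilde\chi(n)n^{\widetilde\beta-1})$. Our one deep input is the following.

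\begin{Theorem}[Theorem 1.1 of \cite{Te} with $\varepsilon=1/8$, Ter\"av\"ainen]\label{ter}
For $s\ge2$ there is $c>0$ such that, if $2\le X^{3/4}\le Y\le X$ and $2\le w\le\exp((\log X)^{1/10})$, then the von Mangoldt function satisfies
\[ \|\Lambda-\widetilde\Lambda_w\|_{U^s(X,X+Y]}\ll w^{-2^{-s-2}}+\exp(-(\log X)^c). \]
\end{Theorem}

Call $J=(X,X+N^{3/4}]$ a \emph{window} if $N^{9/10}\le X\le N$.

\begin{Lemma}\label{primes}
If $s\ge2$, $2\le w\le\nu^B$ and $J$ is a window, then $\|\Lambda'-\Lambda_w\|_{U^s(J)}\ll_Bw^{-2^{-s-2}}$.
\end{Lemma}
\begin{proof}
We may assume that $N$ is large in terms of $B$. Siegel's theorem gives $1-\widetilde\beta\gg_Bw^{-1/(2B)}\ge\nu^{-1/2}$, so $\widetilde\Lambda_w-\Lambda_w\ll_B\exp(-\nu^{1/3})$ on $J$. The function $\Lambda-\Lambda'$ is $O(\nu)$ and is supported on $O(N^{1/2})$ points of $J$, so its norm is $O(N^{-c'})$ for some $c'>0$. Now apply Theorem \ref{ter}.
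\end{proof}

\part{Nonlinear systems}

\section{Gowers--Cauchy--Schwarz argument}

\begin{Definition}[Polynomial correlations]
Let $\cC(k,D)$ be the class of functions
\[ c(t)=\int_{(\R/\Z)^{q}}\prod_{i=1}^kF_i(\by+\mathbf p_i(t))\,d\by, \]
where $q$ is arbitrary, the $F_i$ are measurable with values in $[-1,1]$, and the $\mathbf p_i:\R\to\R^q$ are polynomials of degree at most $D$.
\end{Definition}

The class is closed under affine changes of $t$. A product of members of $\cC(k,D)$ and $\cC(k',D)$ lies in $\cC(k+k',D)$.

\begin{Lemma}\label{pet}
Given $k$ and $D$ there is an $s$ such that $|\int bc|\ll\|b\|_{U^s}$ whenever $c\in\cC(k,D)$ and $b$ is a bounded function supported on an interval of length $O(1)$.
\end{Lemma}
\begin{proof}
Collect the factors with constant $\mathbf p_i$ into a single factor $F_0(\by)$, so that the remaining $\mathbf p_i$ are non-constant. Let $\tau_e$ be the number of distinct leading coefficients among those of degree $e$, and call $(\tau_D,\dots,\tau_1)$ the type. Types are well-ordered lexicographically. We prove by induction on the type that, for each $k$, some $s$ works. In type zero, $c$ is constant and $s=1$ works.

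Otherwise let $\mathbf p_1$ have the least degree, $e$ say. Apply Cauchy--Schwarz in $\by$ to remove $F_0$, and then translate $\by$. This gives $|\int bc|^2\le\int|\int(\Delta_ub)\,c_u|\,du$, where
\[ c_u(t)=\int\prod_{i\ge1}F_i\big(\by+\mathbf p_i(t)-\mathbf p_1(t)\big)F_i\big(\by+\mathbf p_i(t+u)-\mathbf p_1(t)\big)\,d\by . \]
In passing from $c$ to $c_u$, leading coefficients in degrees above $e$ are unchanged, while $\tau_e$ drops by one. So $c_u\in\cC(2k,D)$ has smaller type. Only finitely many types occur in $\cC(2k,D)$, so a single $s$ serves for all $u$. By H\"older's inequality and \eqref{rec}, $|\int bc|^2\ll\int\|\Delta_ub\|_{U^s}\,du\ll\|b\|_{U^{s+1}}^2$.
\end{proof}

\begin{Lemma}[Elimination]\label{elim}
Given $n,r,k,D$ there is an $s$ with the following property. Let $\bz_1,\dots,\bz_r\in\R^n$ be unit vectors whose first coordinates have modulus at least $\lambda>0$. Suppose that $G_j:[0,1]^n\to[-1,1]$ is measurable and agrees with a member of $\cC(k,D)$ on each segment parallel to $\bz_j$. Then for $b:\R\to[-1,1]$ supported on $[0,1]$,
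\[ \Big|\int_{[0,1]^n}b(x_1)\prod_{j=1}^rG_j(\bx)\,d\bx\Big|\ll\lambda^{-1}\|b\|_{U^s}. \]
\end{Lemma}
\begin{proof}
We first prove a more general claim by induction on $r$. Let $\Psi$ be $1$-bounded and supported on $[0,1]^n$. Suppose that, on each line parallel to $\bz_j$, the function $G_j$ agrees with a member of $\cC(k,D)$ at the points where $\Psi\neq0$. Then
\begin{equation}\label{box}
\Big|\int\Psi\prod_{j\le r}G_j\Big|^{2^S}\ll\int_{\R^S}\Big|\int\Delta_{u_1\bz_{j_1}}\cdots\Delta_{u_S\bz_{j_S}}\Psi\Big|\,d\bu,
\end{equation}
where $S$ and the indices $j_1,\dots,j_S$ depend only on $n,r,k,D$.

The case $r=0$ is trivial. For $r\ge1$, apply Lemma \ref{pet} to $\Psi\prod_{j<r}G_j$ on each line parallel to $\bz_r$, and use H\"older's inequality. Writing $\Delta=\Delta_{u_1\bz_r}\cdots\Delta_{u_s\bz_r}$, we obtain
\[ \Big|\int\Psi\prod_{j\le r}G_j\Big|^{2^s}\ll\int_{\R^s}\int\Delta\Psi\prod_{j<r}\Delta G_j\,d\bx\,d\bu . \]
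For each $\bu$, the functions $\Delta\Psi$ and $\Delta G_j$ satisfy the hypothesis with $2^sk$ in place of $k$. Only bounded $\bu$ contribute, so induction and H\"older's inequality give \eqref{box}.

Now take $\Psi(\bx)=b(x_1)1_{[0,1]^n}(\bx)$. The inner integral in \eqref{box} vanishes unless $\bu$ is bounded. It has modulus at most $|\int\Delta_\bh b|$, where $h_i$ is $u_i$ times the first coordinate of $\bz_{j_i}$. By Cauchy--Schwarz and \eqref{rec}, the right-hand side of \eqref{box} is $\ll\lambda^{-S/2}\|b\|_{U^{S+1}}^{2^S}$.
\end{proof}

Constants belong to $\cC(1,0)$. After an affine change of variables, Lemma \ref{elim} therefore includes the usual generalised von Neumann inequality.

\begin{Corollary}\label{linear}
There is $k=k(d)$ with the following property. Let $\psi_0,\dots,\psi_r$, with $r<d$, be non-zero and pairwise non-parallel linear forms spanning the dual of a space $V$. If $G_0,\dots,G_r:\R\to[-1,1]$ are supported on $[-2,2]$, then $|\int_V\prod_jG_j\circ\psi_j|\ll_\psi\|G_0\|_{U^k}$.
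\end{Corollary}

The next lemma shows that dual functions can be eliminated too.

\begin{Lemma}\label{dualcorr}
Let $|g|\le1$, let $y_0\in\R$, and let $p$ be a real polynomial of degree at most $D$. On the set where $|p(t)|\le H$, the function $5^{-s}\cD_{s,H}g(y_0+p(t))$ agrees with a member of $\cC(2^s,D)$.
\end{Lemma}
\begin{proof}
Identify $(\R/\Z)^s$ with $[-\frac12,\frac12)^s$. On this set put $F_0(\by)=(1-5\|\by\|_1)_+$, and $F_\omega(\by)=g(y_0+5H\omega\cdot\by)$ for $\omega\neq0$. Let $\mathbf p_0=0$, and let $\mathbf p_\omega=p\,\be_i/(5H)$ for some $i$ with $\omega_i=1$. Substitute $\bh=5H\by$ in the definition of $\cD_{s,H}$. There is no wrap-around, since $\frac15+\frac15<\frac12$.
\end{proof}

\section{A nonlinear generalised von Neumann theorem}

\begin{Definition}
An \emph{$(M,D)$-system} on $\R^n$ consists of an $M$-Lipschitz weight $\rho:\R^n\to[-1,1]$ supported on $[-M,M]^n$, and smooth real functions $\phi_0,\dots,\phi_r$ on the $1/M$-neighbourhood of its support. On that neighbourhood we require all derivatives of the $\phi_j$ of orders $0,\dots,D$ to be bounded by $M$, and $|\nabla\phi_i\wedge\nabla\phi_j|\ge1/M$ for $i\neq j$.
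\end{Definition}

\begin{Theorem}\label{nonlinear}
Given $n\ge2$, $r\ge1$ and $\theta>0$, there are $s,D,C$ with the following property. Let $N\ge M^C$, let $(\rho,\phi_0,\dots,\phi_r)$ be an $(M,D)$-system, and let $f_0,\dots,f_r$ be $(M,N)$-tame. If
\[ \cI(f_0,\dots,f_r):=\int\rho(\bx)\prod_{j=0}^rf_j(\phi_j(\bx))\,d\bx \]
has modulus at least $1/M$, then $\|f_j\|_{s,N^{-\theta}}\ge M^{-C}$ for every $j$.
\end{Theorem}
\begin{proof}
We replace $M$ by $M^{O(1)}$ a bounded number of times without comment, and take $N$ larger than any power of $M$ that arises.

\textbf{Localisation.} The hypotheses give $|\nabla\phi_j|\gg M^{-2}$. By a partition of unity we may assume that $\rho$ is supported on a ball of radius $cM^{-3}$, with $c$ small, and that $|\cI|\gtrsim1$. Fix $j$, and rotate so that $\nabla\phi_j$ points along the first axis at the centre of the ball. On the doubled ball $\partial_1\phi_j\gtrsim1$. So $\bx\mapsto(\phi_j(\bx),x_2,\dots,x_n)$ is a diffeomorphism there, and its inverse has derivatives $\lesssim1$ up to order $D$. After absorbing the Jacobian into $\rho$ and normalising, we obtain an $(M^{O(1)},D)$-system in which $\phi_j(\bx)=x_1$.

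Integrating out $x_2,\dots,x_n$ in these coordinates gives
\begin{equation}\label{star}
\cI(f_0,\dots,f_{j-1},f,f_{j+1},\dots,f_r)=\int ff_j^*\qquad\text{for all }f,
\end{equation}
where $M^{-O(1)}f_j^*$ is tame. Since $|\cI|\gtrsim1$, Cauchy--Schwarz shows that $\int f_j^2\gtrsim1$ and $\int(f_j^*)^2\gtrsim1$.

\textbf{The case $\theta=2$.} For $H=N^{-2}$ we have $\cD_{1,H}f_j=f_j+O(M/N)$. Hence $\|f_j\|_{1,H}\gtrsim1$ by \eqref{dual}.

It now suffices to deduce the theorem for $\theta$ from the theorem for any $\theta_0<2\theta$. Put $H_0=N^{-\theta_0}$ and $H=N^{-\theta}$, and let $s_0$ be the order associated with $\theta_0$. By symmetry we need only treat $f_0$.

\textbf{Inserting dual functions.} Let $g_1=M^{-O(1)}f_1^*$ be tame. By \eqref{star}, $\cI(f_0,g_1,f_2,\dots,f_r)\gtrsim1$, so the theorem for $\theta_0$ gives $\|g_1\|_{s_0,H_0}\gtrsim1$. By \eqref{dual} and \eqref{star},
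\[ \cI(f_0,\cD_{s_0,H_0}g_1,f_2,\dots,f_r)\gtrsim1 . \]
The new function is again tame. Repeating this in each position $j\ge1$, we may assume that $f_j=\cD_{s_0,H_0}g_j$ with $|g_j|\le1$ for all $j\ge1$. The function $f_0$ has not changed.

\textbf{Passing to the larger scale.} Use coordinates in which $\phi_0(\bx)=x_1$. Let $Q_{\mathbf a}=\mathbf a+[0,H]^n$, and write $\int d\bx=\int H^{-n}\int_{Q_{\mathbf a}}d\bx\,d\mathbf a$. On $Q_{\mathbf a}$ replace $\rho(\bx)$ by $\rho(\mathbf a)$, and replace $\phi_j$ by its Taylor polynomial $P_j$ at $\mathbf a$ of degree $D-1$, where $D\ge\max(3,2/\theta)$. The total error is $\lesssim H+NH^D$, which is negligible.

Fix $\mathbf a$ with $\rho(\mathbf a)\neq0$. For $j\ge1$ let $\bz_j$ be the normalised orthogonal projection of $\be_1$ onto $\nabla\phi_j(\mathbf a)^\perp$. Its first coordinate is $|\be_1\wedge\nabla\phi_j(\mathbf a)|/|\nabla\phi_j(\mathbf a)|\gtrsim1$. The derivative of $P_j$ along $\bz_j$ vanishes at $\mathbf a$, so it is $\lesssim H$ on $Q_{\mathbf a}$. Thus, along any segment of $Q_{\mathbf a}$ parallel to $\bz_j$, the polynomial $P_j$ varies by $\lesssim H^2$. This variation is at most $H_0$, because $2\theta>\theta_0$. By Lemma \ref{dualcorr}, $5^{-s_0}f_j\circ P_j$ agrees with a member of $\cC(2^{s_0},D)$ on each such segment.

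Rescale $Q_{\mathbf a}$ to the unit cube and apply Lemma \ref{elim}. For some bounded $s$,
\[ \Big|H^{-n}\int_{Q_{\mathbf a}}f_0(x_1)\prod_{j\ge1}f_j(P_j(\bx))\,d\bx\Big|^{2^s}\lesssim H^{-s-1}\|f_01_{[a_1,a_1+H]}\|_{U^s}^{2^s}. \]
Integrating over $\mathbf a$ and using H\"older's inequality, we get $\|f_0\|_{s,H}\gtrsim1$.
\end{proof}

Applying this to the forms $x+\omega\cdot\bh$ gives the following.

\begin{Corollary}\label{global}
Given $k$ there are $s,C$ such that, if $N\ge M^C$ and $f$ is $(M,N)$-tame with $\|f\|_{U^k}\ge1/M$, then $\|f\|_{s,N^{-1/4}}\ge M^{-C}$.
\end{Corollary}

\section{The worst constant term}\label{worst}

\begin{Proposition}\label{maximal}
Given $k\ge1$ there are $s,C$ with the following property. Let $M\ge\log N$ and $N\ge M^C$, and let $f,g$ be $(M,N)$-tame. Suppose that the set of $\alpha$ satisfying
\[ 1/M\le|\alpha|\le M,\qquad\sup_{\beta\in\R}\|f(\cdot)\,g(\alpha\cdot+\beta)\|_{U^k}>1/M \]
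has measure at least $1/M$. Then $\|f\|_{s,N^{-1/4}}\ge M^{-C}$.
\end{Proposition}
\begin{proof}
After reflecting $g$ if necessary, we may consider only $\alpha>0$. Write $d^\times\alpha=d\alpha/\alpha$. On $[1/M,M]$ this is comparable to Lebesgue measure, up to powers of $M$. Let $P(x,\bh)=\Delta_\bh f(x)$ and $Q(x,\bh)=\Delta_\bh g(x)$, and take Fourier transforms in $x$. Then
\begin{align*}
I(\alpha,\beta):=\|f(\cdot)g(\alpha\cdot+\beta)\|_{U^k}^{2^k}&=\iint P(x,\bh)Q(\alpha x+\beta,\alpha\bh)\,dx\,d\bh\\
&=\iint\overline{\widehat P(\alpha\zeta,\bh)}\,\widehat Q(\zeta,\alpha\bh)\,e(\beta\zeta)\,d\zeta\,d\bh .
\end{align*}
This function is continuous, and $0\le I\lesssim1$. By continuity we can choose $\beta(\alpha)$ measurably, with $I(\alpha,\beta(\alpha))\gtrsim1$ on the given set.

\textbf{Step 1: one frequency scale.} Let $\psi\ge0$ be smooth and supported on $[\frac12,2]$, with $\sum_{R\in2^\Z}\psi(\zeta/R)=1$ for $\zeta>0$. Define $I_R$ by inserting $\psi(\zeta/R)$ in the last integral, so that $I=2\operatorname{Re}\sum_RI_R$. Trivially $|I_R|\lesssim R$. Since $\|\partial_xQ\|_2\lesssim N$, Plancherel's theorem gives $|I_R|\lesssim N/R$. So only $O(\log MN)\lesssim1$ values of $R$ matter. Hence there are $R$ and $E\subset[1/M,M]$, with $|E|\gtrsim1$, such that
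\begin{equation}\label{onescale}
|I_R(\alpha,\beta(\alpha))|\gtrsim1\qquad(\alpha\in E).
\end{equation}

\textbf{Step 2: a functional equation.} Choose $c(\alpha)$ with $|c|=1_E$ such that $\int c(\alpha)I_R(\alpha,\beta(\alpha))\,d^\times\alpha\gtrsim1$. Substitute $\xi=\alpha\zeta$ and $\bh=\bz/\xi$. The integral becomes
\[ \iiint\overline{p(\xi,\bz)}\,q(\zeta,\bz)\,\mathcal K(\xi,\zeta)\,d^\times\xi\,d^\times\zeta\,d\bz , \]
where $p(\xi,\bz)=\xi^{(1-k)/2}\widehat P(\xi,\bz/\xi)$, the function $q$ is formed from $Q$ in the same way, and
\[ \mathcal K(\xi,\zeta)=\psi(\zeta/R)\,c_1(\xi/\zeta)\,e\big(\zeta\beta(\xi/\zeta)\big),\qquad c_1(\alpha)=\alpha^{-(k+1)/2}c(\alpha). \]
The $L^2(d^\times\xi\,d\bz)$ norm of $p$ is at most $\|P\|_2\lesssim1$, and likewise for $q$. So the operator with kernel $\mathcal K$ on $L^2(d^\times\zeta)$ has norm $\gtrsim1$. Its Schatten $4$-norm is at least as large, and therefore
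\[ \int\mathcal K(\xi,\zeta)\overline{\mathcal K(\xi,\zeta')}\,\overline{\mathcal K(\xi',\zeta)}\mathcal K(\xi',\zeta')\,d^\times\xi\,d^\times\xi'\,d^\times\zeta\,d^\times\zeta'\gtrsim1 . \]
Put $\xi=\alpha\zeta$, $\xi'=\alpha'\zeta$ and $\zeta'=\zeta/\lambda$. The integrand vanishes unless $\lambda\in[\frac14,4]$ and $\alpha,\alpha',\alpha\lambda,\alpha'\lambda\in E$. The integral over $\zeta$ is
\[ \int\psi(\zeta/R)^2\psi(\zeta/\lambda R)^2e(\zeta\Theta)\,d^\times\zeta\ll(1+R|\Theta|)^{-1}, \]
where $\Theta=\beta(\alpha)-\beta(\alpha')-(\beta(\alpha\lambda)-\beta(\alpha'\lambda))/\lambda$. Thus $|\Theta|\lesssim1/R$ on a set of such triples $(\alpha,\alpha',\lambda)$ of measure $\gtrsim1$.

Write $X\approx Y$ for $|X-Y|\lesssim1/R$. Fix a suitable $\alpha'$, and let $\gamma(\lambda)=\beta(\alpha'\lambda)-\lambda\beta(\alpha')$. We obtain a set $\Omega\subset E\times[\frac14,4]$ of measure $\gtrsim1$ such that
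\begin{equation}\label{fe}
\alpha\lambda\in E,\qquad\beta(\alpha\lambda)\approx\lambda\beta(\alpha)+\gamma(\lambda)\qquad\text{for }(\alpha,\lambda)\in\Omega .
\end{equation}

\textbf{Step 3: concurrency.} Two applications of Cauchy--Schwarz give
\[ \iint\Big(\int1_\Omega(\alpha,\lambda)1_\Omega(\alpha,y/\alpha)\,d^\times\alpha\Big)^2d^\times\lambda\,d^\times y\gtrsim1 . \]
Expand the square with variables $\alpha$ and $\alpha\tau$, and put $\lambda=\mu/\alpha$ and $y=\alpha\kappa$. This change of variables preserves the measure. So for a set of $(\alpha,\tau,\mu,\kappa)$ of measure $\gtrsim1$, the four points
\[ (\alpha,\mu/\alpha),\quad(\alpha\tau,\mu/\alpha),\quad(\alpha,\kappa),\quad(\alpha\tau,\kappa/\tau) \]
lie in $\Omega$. Apply \eqref{fe} at the first two points and subtract, and do the same with the last two. This gives
\[ \beta(\alpha\tau)-\beta(\alpha)\approx\alpha\,\frac{\beta(\mu\tau)-\beta(\mu)}{\mu},\qquad\beta(\alpha\tau)-\tau\beta(\alpha)\approx\frac\tau\kappa\big(\gamma(\kappa)-\gamma(\kappa/\tau)\big). \]
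The difference of the left-hand sides is $(\tau-1)\beta(\alpha)$. Discarding a small set, we may assume that $|\tau-1|\gtrsim1$. Now fix suitable $\tau,\mu,\kappa$. We obtain constants $a,b$ and a set $E'\subset E$, with $|E'|\gtrsim1$, on which $\beta(\alpha)\approx a\alpha+b$.

\textbf{Step 4: conclusion.} By Fourier inversion, $I_R(\alpha,\beta)=\int I(\alpha,\beta+y)R\widehat\psi(Ry)\,dy$. Since $\widehat\psi$ decays rapidly, \eqref{onescale} shows that there is $Y\lesssim1$ with
\[ R\int_{|y|\le Y/R}I(\alpha,a\alpha+b+y)\,dy\gtrsim1\qquad(\alpha\in E'). \]
Integrate over $\alpha$, fix a suitable $y$, and absorb it into $b$. Then $\int_{1/M}^MI(\alpha,a\alpha+b)\,d\alpha\gtrsim1$. The integrand vanishes unless $|a\alpha+b|\le2M^2$, and it is non-zero on a set of measure $\gtrsim1$. Hence $|a|,|b|\lesssim1$.

As $I\ge0$, we may replace $1_{[1/M,M]}$ by a Lipschitz majorant supported on $[1/(2M),2M]$. The result is an integral over $(\alpha,x,\bh)\in\R^{k+2}$ of a product in which $f$ is evaluated at the points $x+\omega\cdot\bh$, and $g$ at the points $\alpha(x+\omega\cdot\bh+a)+b$. The corresponding gradients are
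\[ (0,1,\omega)\qquad\text{and}\qquad(x+\omega\cdot\bh+a,\ \alpha,\ \alpha\omega). \]
Two of these with different $\omega$ have wedge product of norm $\gtrsim1$. The two with the same $\omega$ have wedge product of norm at least $|x+\omega\cdot\bh+a|$. Insert Lipschitz cut-offs which bound $(x,\bh)$ and remove the slabs $|x+\omega\cdot\bh+a|\le M^{-C'}$. For large $C'$ the error is negligible. We now have an $(M^{O(1)},D)$-system, and Theorem \ref{nonlinear} completes the proof.
\end{proof}

\part{The main argument}

\section{Transferring from $\Z$ to $\R$}

Suppose that no $\be_j$ lies in the row space of $L$. Then for each $j$ the columns other than the $j$th contain a basis of $\R^m$. Fixing the variables outside such a basis shows that, for $K\ge1$ and any interval $I$ of length at least $1$,
\begin{equation}\label{count}
\#\{\bn\in[0,N]^d:n_j\in I,\ \|L\bn+\bv\|_\infty\le K\}\ll_LK^m|I|N^{d-m-1}.
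\end{equation}
The same bound holds for the corresponding volume.

Let $K\ge2$ be an integer, put $\eta=K^{-d-3}$, and assume that $N\ge\eta^{-10}$. Let $\chi(x)=(1-|x|)_+$. For $f:[1,N]\cap\Z\to[-1,1]$ and an integer $1\le i<1/\eta$, define
\[ f^{[i]}(y)=\sum_{i\eta N<n\le(i+1)\eta N}f(n)\,\chi\Big(\frac{Ny-n}\eta\Big). \]
This function is $(1/\eta,N)$-tame, and it is supported on $[\eta/2,2]$.

\begin{Lemma}[Transfer]\label{transfer}
Let $K$ be large in terms of $L$, let $(F,G)$ be $K$-admissible, and let $f_1,\dots,f_d$ be $1$-bounded and supported on $[1,N]$. If $|T^{L,\bv}_{F,G,N}(f_1,\dots,f_d)|\ge1/K$, then there are $i_1,\dots,i_d$ and $\bb\in(\ker L)^\perp$, with $\|NL\bb+\bv\|_\infty\le K$, such that
\[ \Big|\int_{\ker L}\prod_{j=1}^df_j^{[i_j]}(x_j+b_j)\,d\bx\Big|\ge\eta^{2d+1}. \]
\end{Lemma}
\begin{proof}
Discard the $\bn$ having some $n_j\le\eta N$. Replace $F(\bn/N)$ by a constant on each of the remaining cubes of side $\eta N$. Replace $G(L\bn+\bv)$ by its average
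\[ \eta^{-d}\int G(L\by+\bv)\prod_j\chi\Big(\frac{y_j-n_j}{\eta}\Big)\,d\by . \]
By \eqref{count}, the total error is $O_L(\eta K^{m+1})\le1/(2K)$. There are at most $\eta^{-d}$ cubes, so for one of them
\[ N^m\Big|\int_{\R^d}G(NL\bx+\bv)\prod_jf_j^{[i_j]}(x_j)\,d\bx\Big|\ge\frac{\eta^{2d}}{2K}. \]
The vectors $\bb\in(\ker L)^\perp$ with $G(NL\bb+\bv)\ne0$ occupy a volume $O_L((K/N)^m)$. The lemma follows from Fubini's theorem.
\end{proof}

\begin{Lemma}[Relating different Gowers norms]\label{relate}
With $H=N^{-1/4}$ we have $\|f^{[i]}\|_{s,H}^{2^s}\ll\sup_J\|f\|_{U^s(J)}^{2^s}+H$, where $J$ ranges over windows contained in $[1,N]$.
\end{Lemma}
\begin{proof}
In the definition of $\|f^{[i]}\|_{s,H}$, those $a$ for which $[a,a+H]$ is not contained in $(i\eta,(i+1)\eta]$ contribute $O(H)$. For the other $a$, let $J=(aN,aN+N^{3/4}]$ and $g(y)=\sum_{n\in J}f(n)\chi((Ny-n)/\eta)$. Then $g$ differs from $f^{[i]}1_{[a,a+H]}$ on a set of measure $O(1/N)$, so substituting $g$ costs $O(1/(NH))=O(H)$.

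In the integral defining $\|g\|_{U^s}^{2^s}$, write $Nx=n+\theta_0$ and $Nh_j=k_j+\theta_j$, with $n,k_j\in\Z$ and $\theta_j\in[0,1)$. Once the $\theta_j$ are fixed,
\[ g(x+\omega\cdot\bh)=c_\omega\,(f1_J)(n+\omega\cdot\mathbf k+r_\omega) \]
with constants $|c_\omega|\le1$ and $r_\omega\in\Z$. The Gowers--Cauchy--Schwarz inequality gives
\[ \|g\|_{U^s}^{2^s}\le N^{-s-1}\|f1_J\|_{U^s(\Z)}^{2^s}\ll H^{s+1}\|f\|_{U^s(J)}^{2^s}.\qedhere \]
\end{proof}

\section{Combining the lemmas}

The two main theorems begin with the same reduction. Given $A$, $B$ and a large integer $\nu$, put
\[ N_0=2^\nu,\qquad K=\nu^{A+d+1},\qquad\eta=K^{-d-3},\qquad w=\nu^B,\qquad H=N_0^{-1/4}. \]
Let $\cF_\nu$ be the set of functions $f^{[i]}$, formed at scale $N_0$, for which $\nu f$ is one of $\Lambda'$, $\Lambda_w$ and $\Lambda'-\Lambda_w$. Let $\cF_\nu^0$ be the subset arising from the last choice. These sets do not depend on $L$, $\bv$, $F$ or $G$, and $|\cF_\nu|\le3/\eta$. Lemmas \ref{primes} and \ref{relate} give
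\begin{equation}\label{small}
\|g\|_{s,H}\ll_B\nu^{-B/2^{s+2}}\qquad(g\in\cF_\nu^0,\ s\ge2).
\end{equation}

Suppose that \eqref{goal} fails for some $N$ with $\lceil\log_2N\rceil=\nu$, where $\nu$ is large in terms of $A$, $B$ and $L$. Rescale $F$ so that $N$ becomes $N_0$, write the difference in \eqref{goal} as a telescoping sum of $d$ terms, and divide each function by $\nu$. One of the resulting counts has modulus at least $1/K$. By Lemma \ref{transfer} there are $g_1,\dots,g_d\in\cF_\nu$, at least one of which lies in $\cF_\nu^0$, and $\bb\in(\ker L)^\perp$, such that
\begin{equation}\label{fail}
\|N_0L\bb+\bv\|_\infty\le K,\qquad\Big|\int_{\ker L}\prod_jg_j(x_j+b_j)\,d\bx\Big|\ge\eta^{2d+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k=k(d)$ be as in Corollary \ref{linear}, and put $M=\eta^{-2d-3}$. Let $\mathcal E_\nu$ be the set of $\alpha$ with $1/M\le|\alpha|\le M$ such that
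\[ \sup_\beta\|g(\cdot)g'(\alpha\cdot+\beta)\|_{U^k}>1/M\qquad\text{for some }g\in\cF^0_\nu,\ g'\in\cF_\nu . \]
Take $B$ large in terms of $A$ and $d$. Then \eqref{small} contradicts the conclusion of Proposition \ref{maximal} for all large $\nu$. Hence $|\mathcal E_\nu|\le9\eta^{-2}/M\le\nu^{-2}$, and $\limsup_\nu\mathcal E_\nu$ is null. Let $\mathcal E$ be the union of these null sets over all $d$, $A$ and permitted $B$.

Now let $L$ be as in the theorem, and suppose that \eqref{fail} holds with $g_j\in\cF^0_\nu$. The integrand is not identically zero, so after translating $\bb$ by an element of $\ker L$ we may assume that $\bb\in[0,2]^d$. On $\ker L$ the coordinate forms are non-zero, and two of them are parallel exactly when their indices are tied. Merge the two factors belonging to each tie, and apply Corollary \ref{linear}. There are two cases.

If $j$ is not tied, we obtain $\|g_j\|_{U^k}\gg_L\eta^{2d+1}$. For large $\nu$ this contradicts Corollary \ref{global} and \eqref{small}.

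If $x_i=\alpha x_j$ on $\ker L$, we obtain $\|g_j(\cdot)g_i(\alpha\cdot+\beta)\|_{U^k}\gg_L\eta^{2d+1}$ with $\beta=b_i-\alpha b_j$. For large $\nu$ this means that $\alpha\in\mathcal E_\nu$. Since $\alpha\notin\mathcal E$, this happens for only finitely many $\nu$. The first assertion follows.

Suppose finally that there are no ties, and abbreviate $T^{L,\bv}_{F,G,N}$ to $T$. Lemma \ref{transfer}, Corollaries \ref{linear} and \ref{global}, and Lemma \ref{relate} give $s,C$, depending only on $d$, with the following property. Let $K'$ be a large integer, let $N\ge(K')^C$, and let $(F,G)$ be $K'$-admissible. If $1$-bounded functions supported on $[1,N]$ satisfy $|T(f_1,\dots,f_d)|\ge1/K'$, then each $f_j$ has $\|f_j\|_{U^s(J)}\ge(K')^{-C}$ on some window $J$.

Take $A=1$ and fix a permitted $B$. If $w_1\le w_2\le\min(w_1^2,\nu^B)$, then $\Lambda_{w_1},\Lambda_{w_2}\ll\log w_1$. Lemma \ref{primes} shows that their difference has norm $O(w_1^{-2^{-s-2}})$ on every window. Take $K'=\lceil w_1^{2c}\rceil$ with $c$ small, and telescope. For large $w_1$ we get
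\[ T(\Lambda_{w_1})-T(\Lambda_{w_2})\ll w_1^{-2c}(\log w_1)^d\ll w_1^{-c}. \]
For the given $w$, sum this along the sequence $w,w^2,w^4,\dots,\nu^B$ and apply \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
Fix an $m$-by-$m$ minor of $L_t$ that does not vanish identically. Where it is non-zero, the remaining coordinates $\bu\in\R^{d-m}$ parametrise $\ker L_t$ by $x_j=\psi_{t,j}(\bu)$. The forms $\psi_{t,j}$ depend analytically on $t$.

A given vector lies in the row space of $L_t$ exactly when certain minors vanish. If this happens on an open set, it therefore happens on all of $U$. So, by hypothesis, no $\psi_{t,j}$ is zero on an open set, and no identity $\psi_{t,i}=\lambda\psi_{t,j}$ with $i\neq j$ and constant $\lambda$ holds on an open set. The zero set of a non-zero analytic function is closed and null. Hence almost all of $U$ is covered by countably many balls $\mathcal B$ such that, throughout the closure of the doubled ball:
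\begin{itemize}
\item no $\psi_{t,j}$ is the zero form;
\item for each pair $i\neq j$, either $\psi_{t,i}$ and $\psi_{t,j}$ are always independent, or $\psi_{t,i}=\lambda(t)\psi_{t,j}$ with $\nabla\lambda$ nowhere zero.
\end{itemize}
It suffices to treat one such ball, and one pair $A,B$.

For $g_1,\dots,g_d\in\cF_\nu$, at least one of which lies in $\cF_\nu^0$, put
\[ S(t,\bb)=\int_{\R^{d-m}}\prod_jg_j(\psi_{t,j}(\bu)+b_j)\,d\bu . \]
Suppose that \eqref{fail} holds for $L=L_t$, with $t\in\mathcal B$, $\|\bv\|_\infty\le\nu^A$ and $\nu$ large. Then $\|\bb\|_\infty\le K^2/N_0$. The function $S$ is $O(N_0/\eta)$-Lipschitz in $\bb$, so we may round $\bb$ to the lattice $\eta^{2d+3}N_0^{-1}\Z^d$ and retain $|S(t,\bb)|\ge\eta^{2d+2}$. There are at most $\eta^{-C_1}$ choices for the $g_j$ and the rounded $\bb$, where $C_1=C_1(d)$.

Put $M=\eta^{-C_1-4d-5}$. We claim that for each choice, if $B$ and then $\nu$ are large enough,
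\begin{equation}\label{var}
\int_{\mathcal B}S(t,\bb)^2\,dt\le1/M .
\end{equation}
Majorise $1_{\mathcal B}$ by a Lipschitz function supported inside the doubled ball, and expand the square. This gives an integral over $(t,\bu,\bu')$ involving the $2d$ maps $\psi_{t,j}(\bu)$ and $\psi_{t,j}(\bu')$. The integrand vanishes unless all these maps take values in $[\eta/4,3]$. So we may insert an $O(1/\eta)$-Lipschitz cut-off which restricts them to $[\eta/8,4]$.

Consider two of the maps. If one involves $\bu$ and the other $\bu'$, or if the two forms are independent, then their gradients are already uniformly independent in the $(\bu,\bu')$ coordinates. Otherwise they are $\phi$ and $\lambda(t)\phi$ for some $\phi$, and
\[ |\nabla(\lambda\phi)\wedge\nabla\phi|=|\phi|\,|\nabla\lambda\wedge\nabla\phi|\gg\eta , \]
because $\nabla\lambda$ has only $t$-components. For large $\nu$ we therefore have an $(M,D)$-system. The functions $g_j(\cdot+b_j)$ are $(M,N_0)$-tame and have the same local norms as the $g_j$. Theorem \ref{nonlinear} and \eqref{small} now give \eqref{var}.

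By Chebyshev's inequality, the set of $t\in\mathcal B$ with $|S(t,\bb)|\ge\eta^{2d+2}$ for some choice has measure at most $\eta\le\nu^{-2}$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\part{Final deductions}

\section{Removing Lipschitz cut-offs}

Let $\pi$ be the orthogonal projection onto $\ker L$. Call $L$ \emph{diophantine} if there is a $C$ such that $|\pi\bn|\gg|\bn|^{-C}$ for all non-zero $\bn\in\Z^d$. In particular, no $\be_j$ then lies in the row space.

\begin{Proposition}\label{sharp}
Let $L$ be diophantine, and let $\mathcal X\subset[0,N]^d$ and $\mathcal Y\subset[-1,1]^m$ be axis-parallel boxes. If $L$ satisfies the conclusion of Theorem \ref{main}, then for every $A$, uniformly in $\bv$, $\mathcal X$ and $\mathcal Y$,
\[ \sum_{\bn\in\mathcal X}\Big(\prod_j\Lambda'(n_j)\Big)1_{\mathcal Y}(L\bn+\bv)=\operatorname{vol}\{\bx\in\mathcal X:L\bx+\bv\in\mathcal Y\}+O_{A,L}(N^{d-m}\nu^{-A}). \]
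If $L$ satisfies the conclusion of Theorem \ref{family}, the same holds for $\|\bv\|_\infty\le\nu^A$.
\end{Proposition}
\begin{proof}
Let $\delta=\nu^{-A-d}$. Choose a smooth $F$ with $0\le F(\cdot/N)\le1_{\mathcal X}$, such that $F(\cdot/N)=1$ at the points of $\mathcal X$ more than $\delta N$ from its boundary. Choose smooth $G^\pm$ with $0\le G^-\le1_{\mathcal Y}\le G^+\le1$, equal to $1_{\mathcal Y}$ outside the $\delta$-neighbourhood of its boundary. We may arrange that all derivatives of order $j$ are $O_j(\delta^{-j})$.

By \eqref{count}, replacing $1_{\mathcal X}$ by $F(\cdot/N)$ gives an acceptable error on both sides. Replacing $1_{\mathcal Y}$ by $G^\pm$ changes the volume by $O_L(\delta N^{d-m})$. Apply \eqref{goal} with $A+d+1$ in place of $A$. It remains to show, for $\Phi(\bx)=F(\bx/N)G^\pm(L\bx+\bv)$ and $w=\nu^B$, that
\begin{equation}\label{model}
\sum_{\bn}\Phi(\bn)\prod_j\Lambda_w(n_j)=\int\Phi+O(N^{d-m}\nu^{-A}).
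\end{equation}

The factor $G^\pm(L\bx+\bv)$ is constant along $\ker L$. Integration by parts therefore gives, for every $j$,
\[ \widehat\Phi(\boldsymbol\xi)\ll_{j,L}N^d\min\big((\delta N|\pi\boldsymbol\xi|)^{-1},(\delta|\boldsymbol\xi|)^{-1}\big)^j . \]
Let $c>0$ be small in terms of $L$, and let $q\le N^c$. For large $N$, every non-zero $\boldsymbol\xi\in q^{-1}\Z^d$ satisfies $|\boldsymbol\xi|>N^c$ or $|\pi\boldsymbol\xi|\ge N^{-1/2}$. By Poisson summation, the sum of $\Phi$ over any residue class modulo $q$ is $q^{-d}\int\Phi+O(N^{-d-1})$. For squarefree $q\le N^c$ it follows that
\[ \sum_{q\mid n_1\cdots n_d}\Phi(\bn)=\prod_{p\mid q}\Big(1-\Big(1-\frac1p\Big)^d\Big)\int\Phi+O(N^{-1}). \]
This is a sieve problem of dimension $d$ and level $N^c$. The fundamental lemma \cite[Lemma 6.3]{IK} evaluates the sifted sum with relative error $O(e^{-c\log N/\log w})$, plus the sum of the remainders:
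\[ \sum_{(n_1\cdots n_d,W)=1}\Phi(\bn)=\big(1+O(e^{-c\log N/\log w})\big)\Big(\frac{\varphi(W)}W\Big)^d\int\Phi+O(1). \]
Since $\Phi$ vanishes unless all the $n_j$ are positive, this proves \eqref{model}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $L=(1\ \ \alpha)$. For almost every $\alpha>0$ this matrix is diophantine, and its ratios $-\alpha$ and $-1/\alpha$ lie outside $\mathcal E$. Apply Theorem \ref{main} and Proposition \ref{sharp} with
\[ v=-X,\qquad N=\lceil(X+1)\max(1,1/\alpha)\rceil,\qquad\mathcal X=[0,N]^2 . \]
For $\mathcal Y=[-\varepsilon,\varepsilon]$ the volume is $2\varepsilon X/\alpha$. For $\mathcal Y=[0,1)$ it is $X/\alpha+O_\alpha(1)$, and if $X$ is an integer then each solution satisfies $X=p_1+\lfloor\alpha p_2\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
Let $L_t(n_0,\dots,n_m)=(\alpha_j(t)n_0-n_j)_{j\le m}$. Its kernel is spanned by $(1,\alpha_1(t),\dots,\alpha_m(t))$. By linear independence, no non-zero vector lies in every row space, so Theorem \ref{family} applies.

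Kleinbock and Margulis \cite{KM} proved that, under our hypotheses, $(\alpha_1(t),\dots,\alpha_m(t))$ is not very well approximable for almost every $t$. For such $t$ we have $|n_0+\sum_jn_j\alpha_j(t)|\gg_t|\bn|^{-m-1}$ for non-zero integer vectors $\bn$, so $L_t$ is diophantine. Apply Proposition \ref{sharp} at a scale $N'=\lceil C_tN\rceil$, with $C_t$ large, taking $\bv=\boldsymbol\beta$, $\mathcal X=[0,N]\times[0,N']^m$ and $\mathcal Y=[0,1)^m$. The volume is $N+O_{t,\boldsymbol\beta}(1)$.
\end{proof}

\end{document}
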